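\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\setlist[enumerate]{label=(\roman*)}

\newcommand{\GH}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\rt}{\mathsf{r}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title[Universality of the Gromov--Hausdorff Space]{The Gromov--Hausdorff Space Is Isometrically Universal for Compact Metric Spaces}
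\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact metric space embeds isometrically into the Gromov--Hausdorff space of compact metric spaces. For finite spaces this is a theorem of Iliadis, Ivanov, and Tuzhilin. More generally, for each $\lambda\geq 1$ we give an intrinsic characterization of the bounded metric spaces that embed with distortion at most $\lambda$. Every bounded separable metric space embeds with distortion at most $2$, which is sharp, and every separable metric space embeds with distortion at most $7$. The embeddings come from a variant of Hanson's encoding of metric structures as pure metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{Gromov--Hausdorff space} $\GH$ is the set of isometry classes of non-empty compact metric spaces, equipped with the Gromov--Hausdorff distance $d_{GH}$. Iliadis, Ivanov, and Tuzhilin \cite{IIT} showed that this distance obeys no constraints on finite sets beyond the metric space axioms:

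\begin{fact}\label{fact:finite}
Every finite metric space embeds isometrically into $\GH$.
\end{fact}

Their theorem leaves open whether $\GH$ contains an isometric copy of every compact metric space and, more broadly, which metric spaces it does contain. The closest results known to us are the following. Ivanov and Tuzhilin \cite{IT} embedded every bounded metric space isometrically into the Gromov--Hausdorff \emph{class}, whose members need not be compact. Ishiki \cite{Ishiki1} embedded the Hilbert cube, and hence every compact metric space, into $\GH$ \emph{topologically} (see \cite{Ishiki2} for recent work on the topology of $\GH$). Byakuno \cite{Byakuno} gave isometric embeddings of certain $\ell^\infty$-products of bounded subsets of $\GH$.

To prove Fact~\ref{fact:finite}, one places the given space in some $\ell_\infty^n$ and stores the $n$ coordinates as perturbations of the distances in a fixed finite space, chosen so that a near-isometry cannot confuse its points. An infinite compact space will generally need infinitely many coordinates. The points that store them must then accumulate, and a near-isometry can confuse them. In fact there is a countable compact metric space that cannot be realized using finite spaces at all (Proposition~\ref{prop:not-finite}).

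We answer the first question positively and the second for all bounded spaces. For non-empty subsets $A$ and $B$ of a bounded metric space, write
\[
\delta(A,B)=\sup\{d(x,y):x\in A,\ y\in B\}.
\]

\begin{namedtheorem}[Summary of Theorem~\ref{thm:main}]
A bounded separable metric space $M$ embeds into $\GH$ with distortion at most $\lambda$, where $\lambda\geq 1$, if and only if for every $p\in M$ and $\e>0$ there is a finite partition of $M$ such that
\[
\delta(A,B)\leq\lambda\bigl(d(z,A)+d(z,B)+d(z,p)\bigr)+\e
\]
for all pieces $A,B$ and all $z\in M$. In particular, every compact metric space embeds isometrically into $\GH$. Every bounded separable metric space embeds with distortion at most $2$, and $2$ cannot be lowered.
\end{namedtheorem}

The method comes from Hanson's proof that metric structures can be encoded as pure metric spaces \cite{Hanson}. He records a $1$-Lipschitz predicate $f$ by placing two copies of a space at distances $2+f(x,y)$, and he makes room for countably many predicates by using layers whose diameters tend to $0$. We use both devices. To each $z\in M$ we attach a totally bounded metric structure, built from shrinking layers, and we write its predicate into the distances between three copies of its universe. Related encodings in non-compact spaces have been used to study the complexity of $d_{GH}$ \cite{CDK,Kurka}.

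In \cite{Hanson} a predicate is recovered by first locating its layer, which cannot be done when the metric is known only up to an error larger than that layer. We instead let the layers refine one another and label them by the periods of an automorphism. Each coordinate of $z$ can then be read from the closed walks of a certain length around the three copies. These walks use only large distances, so the reading loses nothing, however deep the layer. The underlying observation, that homomorphisms between directed cycles model divisibility, is familiar from the study of the homomorphism order of graphs \cite{FHL}.

The bi-Lipschitz statements are analogous to Aharoni's theorem that every separable metric space embeds into $c_0$ \cite{Aharoni}. Kalton and Lancien \cite{KL} showed that the best constant there is $2$, also by way of a finite covering condition. Boundedness cannot be dropped from our isometric results, since $\R$ does not embed isometrically into $\GH$, but distortion $7$ suffices for all separable spaces (Theorem~\ref{thm:unbounded}). We return to this in Section~\ref{sec:limits}.

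\section{Preliminaries}

\noindent All metric spaces and all pieces of partitions are non-empty.

\begin{defn}
A \emph{correspondence} between sets $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both $X$ and $Y$. If $X$ and $Y$ are bounded metric spaces, we put
\[
\dis R=\sup\{|d(\xi,\xi')-d(\zeta,\zeta')|:(\xi,\zeta),(\xi',\zeta')\in R\},
\]
and we let $D(X,Y)$ be the infimum of $\dis R$ over all correspondences $R$.
\end{defn}

The following is standard; see \cite[Sections 7.3 and 7.4]{BBI}. We write $cX$ for $X$ with its metric multiplied by $c>0$.

\begin{fact}\label{fact:GH}
Let $X$ and $Y$ be bounded metric spaces.
\begin{enumerate}
\item $D(X,Y)=2d_{GH}(X,Y)$, and this number is unchanged when $X$ and $Y$ are replaced by their completions.
\item $|\diam X-\diam Y|\leq D(X,Y)\leq\max\{\diam X,\diam Y\}$.
\item $D(cX,cY)=cD(X,Y)$.
\end{enumerate}
\end{fact}

The map $X\mapsto 2X$ is an isometry from $(\GH,D)$ onto $(\GH,d_{GH})$, so \emph{from now on $\GH$ carries the metric $D$}. We regard a totally bounded space as a point of $\GH$ by passing to its completion.

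\begin{defn}
Let $M$ be a metric space and $\lambda\geq1$.
\begin{enumerate}
\item A \emph{$\lambda$-embedding} of $M$ is a map $\Phi:M\to\GH$ such that for all $x,y\in M$,
\[
d(x,y)\leq D(\Phi(x),\Phi(y))\leq\lambda d(x,y).
\]
\item Suppose that $M$ is bounded. For $p\in M$ and $\e>0$, a \emph{$(\lambda,p,\e)$-partition} is a finite partition of $M$ such that
\begin{equation}
\delta(A,B)\leq\lambda\bigl(d(z,A)+d(z,B)+d(z,p)\bigr)+\e \tag{$\star$}
\end{equation}
for all pieces $A,B$ (possibly equal) and all $z\in M$. We say that $M$ satisfies the \emph{$\lambda$-tripod condition} if it has such a partition for every $p$ and $\e$.
\end{enumerate}
\end{defn}

By Fact~\ref{fact:GH}(iii), any bi-Lipschitz embedding into $\GH$ with distortion at most $\lambda$ can be rescaled to a $\lambda$-embedding. Note also that a finite refinement of a $(\lambda,p,\e)$-partition is again one.

\begin{lem}\label{lem:tripod}
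Let $M$ be a bounded metric space.
\begin{enumerate}
\item $M$ satisfies the $2$-tripod condition.
\item If $M$ is totally bounded or ultrametric, it satisfies the $1$-tripod condition.
\item If $M$ satisfies the $\lambda'$-tripod condition for all $\lambda'>\lambda$, it satisfies the $\lambda$-tripod condition.
\item If $M$ satisfies the $\lambda$-tripod condition, then for every $\e>0$ each closed ball of radius $r$ is covered by finitely many sets of diameter at most $\lambda r+\e$.
\end{enumerate}
\end{lem}

\begin{proof}
To verify $(\star)$ it is enough to bound $d(x,y)$ by $\lambda(d(z,x')+d(z,y')+d(z,p))+\e$ for all $x,x'\in A$ and $y,y'\in B$.

(i) Take a finite partition such that $d(\cdot,p)$ varies by at most $\e/2$ on each piece. Then
\[
d(x,y)\leq d(x',p)+d(y',p)+\e\leq d(z,x')+d(z,y')+2d(z,p)+\e.
\]

(ii) If $M$ is ultrametric, the same partition gives
\[
d(x,y)\leq\max\{d(x',p),d(y',p)\}+\e\leq d(z,x')+d(z,y')+d(z,p)+\e.
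\]
If $M$ is totally bounded, take pieces of diameter at most $\e/2$. Then $d(x,y)\leq d(x',y')+\e\leq d(z,x')+d(z,y')+\e$.

(iii) Replacing $\lambda'$ by $\lambda$ lowers the right side of $(\star)$ by at most $3(\lambda'-\lambda)\diam M$.

(iv) Let $p$ be the center of the ball. If a piece $A$ of a $(\lambda,p,\e)$-partition contains a point $z$ of the ball, then $(\star)$ with $B=A$ gives $\diam A\leq\lambda r+\e$.
\end{proof}

\begin{nota}
A \emph{tree} is a rooted tree in which every node has finite level and each level is finite. The root is $\rt$, the level of $t$ is $|t|$ (so $|\rt|=0$), and $s\preceq t$ means that $s$ is $t$ or an ancestor of $t$. The last common ancestor of $s$ and $t$ is $s\wedge t$.
\end{nota}

\section{Finite Templates}

\noindent We begin with the necessity of the tripod condition. A space at distance $r$ from a fixed compact space can be arbitrarily complicated at scales below $r$. Nevertheless a bounded amount of data confines each of its distances to an interval of length about $r$. The obvious intervals have length $2r$, and the tripod condition expresses this gain of a factor of $2$.

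\begin{defn}
A \emph{template} is a non-empty finite set $S$ together with a function $\mu:S\times S\to\R$, not necessarily symmetric, and a number $w(S)\geq0$. For $X\in\GH$, let $\Delta(X,S)$ be the infimum of those $\eta\geq0$ for which there is a correspondence $C\subseteq X\times S$ satisfying
\[
\mu(a,b)-\eta\leq d(\xi,\xi')\leq\mu(a,b)+w(S)+\eta
\]
for all $(\xi,a),(\xi',b)\in C$.
\end{defn}

This number is finite because $X$ is bounded and $S$ is finite.

\begin{lem}\label{lem:compose}
For any template $S$ and any $X,Y\in\GH$,
\begin{enumerate}
\item $\Delta(Y,S)\leq\Delta(X,S)+D(X,Y)$, and
\item $D(X,Y)\leq\Delta(X,S)+\Delta(Y,S)+w(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $C\subseteq X\times S$ works with error $\eta$ and $R\subseteq Y\times X$ is a correspondence, then their composite is a correspondence between $Y$ and $S$ that works with error $\eta+\dis R$.

(ii) Let $C\subseteq X\times S$ and $C'\subseteq Y\times S$ work with errors $\eta$ and $\eta'$. Relate $\xi\in X$ to $\zeta\in Y$ if there is an $a$ with $(\xi,a)\in C$ and $(\zeta,a)\in C'$. This is a correspondence, since $C$ and $C'$ both project onto $S$. If $\xi,\zeta$ are related through $a$ and $\xi',\zeta'$ through $b$, then
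\[
d(\xi,\xi')-d(\zeta,\zeta')\leq\bigl(\mu(a,b)+w(S)+\eta\bigr)-\bigl(\mu(a,b)-\eta'\bigr)=\eta+\eta'+w(S),
\]
and likewise with $X$ and $Y$ exchanged.
\end{proof}

\begin{lem}\label{lem:templates}
For all $N\geq 1$ and $L,\e>0$ there is a finite set $\mathcal S(N,L,\e)$ of templates with the following property. Suppose that $W\in\GH$ is a union of at most $N$ sets of diameter at most $\e$, and that $Z\in\GH$ has diameter at most $L$. Then some $S\in\mathcal S(N,L,\e)$ satisfies
\[
\Delta(Z,S)=0\quad\text{and}\quad w(S)\leq D(Z,W)+4\e.
\]
\end{lem}

\begin{proof}
Write $W=W_1\cup\dots\cup W_N$ with each $W_i$ non-empty and of diameter at most $\e$, allowing repetitions. Choose a correspondence between $Z$ and $W$ of distortion at most $D(Z,W)+\e$, and let $Z_i$ be the set of points of $Z$ related to some point of $W_i$. The $Z_i$ are non-empty and cover $Z$, and
\[
\alpha:=\max_i\diam Z_i\leq D(Z,W)+2\e.
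\]

Give each $\xi\in Z$ the label $(i;n_1,\dots,n_N)$, where $i$ is least with $\xi\in Z_i$ and $n_j=\lfloor d(\xi,Z_j)/\e\rfloor$. Let $S$ be the set of labels that occur, and put
\[
\mu\bigl((i;\bar n),(i';\bar n')\bigr)=\e n_{i'}\quad\text{and}\quad w(S)=\e\bigl(\lceil\alpha/\e\rceil+1\bigr).
\]
If $\xi$ and $\xi'$ have labels $(i;\bar n)$ and $(i';\bar n')$, then $\xi'\in Z_{i'}$, so
\[
\e n_{i'}\leq d(\xi,Z_{i'})\leq d(\xi,\xi')\leq d(\xi,Z_{i'})+\alpha\leq\e n_{i'}+w(S).
\]
Thus the graph of the labeling shows that $\Delta(Z,S)=0$. We also have $w(S)\leq\alpha+2\e\leq D(Z,W)+4\e$.

Finally, each $n_j$ is an integer in $[0,L/\e]$, and $w(S)/\e$ is an integer in $[1,L/\e+2]$. So $S$ belongs to a finite set of templates that depends only on $N$, $L$, and $\e$.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $\Phi$ be a $\lambda$-embedding of a bounded metric space $M$.
\begin{enumerate}
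\item $M$ satisfies the $\lambda$-tripod condition.
\item More precisely, suppose that every space in $\Phi(M)$ has diameter at most $L$ and that $\Phi(p)$ is a union of at most $N$ sets of diameter at most $\e$. Then $M$ has a $(\lambda,p,6\e)$-partition with at most $F(N,L,\e)$ pieces, where $F(N,L,\e)$ is an integer depending only on $N$, $L$, and $\e$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A bound $L$ exists by Fact~\ref{fact:GH}(ii), and $N$ exists because $\Phi(p)$ is compact. So this follows from (ii).

(ii) By Lemma~\ref{lem:compose}(i), applied with a one-point space, each function $\Delta(\cdot,S)$ is bounded on the spaces of diameter at most $L$. Hence we can partition those spaces into finitely many classes such that, for every $S\in\mathcal S(N,L,\e)$, the function $\Delta(\cdot,S)$ varies by at most $\e$ on each class. Let $F(N,L,\e)$ be the number of classes, and pull the partition back to $M$ along $\Phi$.

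Let $A,B$ be pieces, and let $x,x'\in A$, $y,y'\in B$, and $z\in M$. Take $S$ from Lemma~\ref{lem:templates} with $Z=\Phi(z)$ and $W=\Phi(p)$. Since $\Delta(Z,S)=0$, Lemma~\ref{lem:compose} gives
\begin{align*}
d(x,y)&\leq\Delta(\Phi(x),S)+\Delta(\Phi(y),S)+w(S)\\
&\leq\Delta(\Phi(x'),S)+\Delta(\Phi(y'),S)+w(S)+2\e\\
&\leq D(Z,\Phi(x'))+D(Z,\Phi(y'))+D(Z,W)+6\e\\
&\leq\lambda\bigl(d(z,x')+d(z,y')+d(z,p)\bigr)+6\e.
\end{align*}
Now take the supremum over $x,y$ and the infimum over $x',y'$.
\end{proof}

\section{Trees of Lipschitz Functions}

\noindent For the converse we need coordinates on $M$ that can be stored in shrinking layers. We arrange them in a tree, so that a deep coordinate is a small correction of its ancestors.

\begin{defn}
A \emph{function tree} on $M$ consists of a tree $T$, functions $h_t:M\to\R$ for $t\in T$, and functions $e_k:M\to(0,\infty)$ for $k<\omega$, such that
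\begin{enumerate}[label=(T\arabic*)]
\item $0\leq h_s-h_t\leq e_{|s|}$ whenever $s\preceq t$;
\item $e_0\geq e_1\geq\cdots$ and $e_k\to0$ pointwise; and
\item $h_t\geq e_0$ for every $t$.
\end{enumerate}
It is \emph{$\lambda$-Lipschitz} if all of the functions $h_t$ and $e_k$ are $\lambda$-Lipschitz.
\end{defn}

\begin{prop}\label{prop:tree}
If a bounded separable metric space $M$ satisfies the $\lambda$-tripod condition, then it has a $\lambda$-Lipschitz function tree such that for all $x,y\in M$,
\begin{enumerate}
\item $\inf_t h_t(x)-e_0(y)\geq d(x,y)$, and
\item $\sup_t\bigl(h_t(y)-h_t(x)\bigr)\geq d(x,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q_1,q_2,\dots$ be a dense sequence in $M$. Put
\[
e_0=\lambda\diam M+1\quad\text{and}\quad e_k(z)=\lambda\min_{1\leq i\leq k}d(z,q_i)+2^{-k}\quad(k\geq1).
\]
These functions are $\lambda$-Lipschitz and satisfy (T2). Let $\Pc_0=\{M\}$. For $k\geq 1$, by taking common refinements, choose a finite partition $\Pc_k$ that refines $\Pc_{k-1}$ and is a $(\lambda,q_i,2^{-k})$-partition for each $i\leq k$.

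The nodes of $T$ at level $k$ are the triples $(k,A,B)$ with $A,B\in\Pc_k$. We let $(k,A,B)\preceq(k',A',B')$ if $k\leq k'$, $A\supseteq A'$, and $B\supseteq B'$. For $t=(k,A,B)$, define
\[
f_t^-(z)=\lambda d(z,A)\quad\text{and}\quad f_t^+(z)=\max\{f_t^-(z),\ \delta(A,B)-\lambda d(z,B)\}.
\]
Then $f_s^-\leq f_t^-$ whenever $s\preceq t$, and
\begin{equation}
0\leq f_t^-\leq f_t^+\leq f_t^-+e_{|t|}. \tag{$\dagger$}
\end{equation}
The last inequality follows from $(\star)$ when $|t|\geq1$, and from $e_0\geq\diam M$ at the root. Let $c=e_0+\diam M$, and define
\[
h_t=c+\min_{s\preceq t}f_s^+.
\]
Each $h_t$ is $\lambda$-Lipschitz. Since $h_t\geq c$, both (T3) and (i) hold.

To check (T1), let $s\preceq t$. Clearly $h_t\leq h_s$. Consider any $s'\preceq t$. If $s'\preceq s$, then $f_{s'}^+\geq h_s-c$. Otherwise $s\preceq s'$, and $(\dagger)$ gives
\[
f_{s'}^+\geq f_{s'}^-\geq f_s^-\geq f_s^+-e_{|s|}\geq h_s-c-e_{|s|}.
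\]
Taking the minimum over $s'$ yields $h_t\geq h_s-e_{|s|}$.

For (ii), fix $k$ and let $t=(k,A,B)$ be the node with $x\in A$ and $y\in B$. Every $s=(j,A',B')\preceq t$ has $x\in A'$ and $y\in B'$, so $f_s^+(y)\geq\delta(A',B')\geq d(x,y)$. Hence $h_t(y)\geq c+d(x,y)$. On the other hand $f_t^-(x)=0$, so $h_t(x)\leq c+e_k(x)$ by $(\dagger)$. Therefore $h_t(y)-h_t(x)\geq d(x,y)-e_k(x)$, and we let $k\to\infty$.
\end{proof}

When $M$ is unbounded, the constant $c$ has to be replaced by a function that grows at infinity. This costs us a larger Lipschitz constant.

\begin{prop}\label{prop:tree-unbounded}
Let $M$ be a separable metric space, let $o\in M$, and write $\nu(z)=d(z,o)$. Then $M$ has a $7$-Lipschitz function tree such that
\begin{enumerate}
\item $e_0=2\nu+1$, $h_{\rt}=7\nu+1$, and $h_t\geq5\nu+1$ for all $t$; and
\item $\sup_t\bigl(h_t(y)-h_t(x)\bigr)\geq d(x,y)$ whenever $\nu(x)\leq\nu(y)$.
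\end{enumerate}
\end{prop}

\begin{proof}
Let $q_0=o,q_1,q_2,\dots$ be dense in $M$, and put $e_k(z)=2\min_{i\leq k}d(z,q_i)+2^{-k}$. For $p\in M$, let $g_p(z)=d(z,p)-d(o,p)$. Each $g_p$ is $1$-Lipschitz, $|g_p|\leq\nu$, and $g_o=\nu$.

Let $\Pc_k$ be the partition of $M$ in which $p$ and $p'$ share a piece if and only if $\lfloor2^kg_p(q_i)\rfloor=\lfloor2^kg_{p'}(q_i)\rfloor$ for all $i\leq k$. Each $\Pc_k$ is finite, $\Pc_0=\{M\}$, and $\Pc_{k+1}$ refines $\Pc_k$. If $p$ and $p'$ share a piece of $\Pc_k$, then comparing values at the nearest $q_i$ with $i\leq k$ shows that
\begin{equation}
|g_p-g_{p'}|\leq e_k. \tag{$\ddagger$}
\end{equation}
The nodes of $T$ at level $k$ are the pairs $(k,A)$ with $A\in\Pc_k$, ordered by refinement, and
\[
h_{(k,A)}=6\nu+1+\sup_{p\in A}g_p.
\]
The Lipschitz bound, (T2), (T3), and (i) are immediate, and (T1) follows from $(\ddagger)$. If $t_k$ is the node at level $k$ whose piece contains $x$, then $(\ddagger)$ shows that $h_{t_k}\to6\nu+1+g_x$ pointwise. Since $g_x(y)-g_x(x)=d(x,y)$, this gives (ii).
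\end{proof}

\section{Encoding in Compact Metric Spaces}

\noindent Fix a function tree on $M$. We first turn each $z\in M$ into a metric structure with one binary predicate, and then write the predicate into a metric as in \cite{Hanson}.

Assign distinct primes $\pi_t>3$ to the nodes $t\neq\rt$ of $T$, and let $m_t$ be the product of the $\pi_s$ with $\rt\neq s\preceq t$. In particular $m_{\rt}=1$. Then
\begin{equation}
s\preceq t\iff m_s\mid m_t\iff m_s\mid3m_t. \tag{$\circ$}
\end{equation}
Let
\[
V=\{(t,a):t\in T,\ a\in\Z/m_t\Z\},
\]
and put $(s,b)\preceq(t,a)$ if $s\preceq t$ and $a$ reduces to $b$ modulo $m_s$. This makes $V$ a tree, with finite levels, in which $|(t,a)|=|t|$. The map $\sigma(t,a)=(t,a+1)$ is an automorphism of this tree, and $(t,a)$ has period exactly $m_t$ under $\sigma$. We write $h_{(t,a)}=h_t$, so that (T1) and (T3) also hold on $V$.

For $z\in M$ and $u,v\in V$, define
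\[
\rho_z(u,v)=\begin{cases}0&u=v\\ e_{|u\wedge v|}(z)&u\neq v\end{cases}
\qquad\text{and}\qquad P_z(u,v)=h_{\sigma(u)\wedge v}(z).
\]

\begin{lem}\label{lem:structure}
For each $z\in M$,
\begin{enumerate}
\item $\rho_z$ is a totally bounded ultrametric on $V$ of diameter at most $e_0(z)$;
\item $P_z$ is $1$-Lipschitz in each variable with respect to $\rho_z$; and
\item all values of $P_z$ are at least $e_0(z)$ and lie in $[h_{\rt}(z)-e_0(z),h_{\rt}(z)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In any tree, $|u\wedge w|\geq\min\{|u\wedge v|,|v\wedge w|\}$. Together with (T2), this gives the ultrametric inequality and the bound on the diameter. For each $k$, the set $V$ is the union of the finitely many nodes of level less than $k$ and the finitely many sets $\{v:w\preceq v\}$ with $|w|=k$. The latter have diameter at most $e_k(z)$, which tends to $0$.

(ii) Since $\sigma$ is an isometry of $\rho_z$ and $\wedge$ is symmetric, it is enough to show that
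\[
|h_{u\wedge v}(z)-h_{u'\wedge v}(z)|\leq\rho_z(u,u')
\]
for $u\neq u'$. Let $w=u\wedge u'$. If $w\not\preceq v$, then $u\wedge v=w\wedge v=u'\wedge v$ and the left side is $0$. If $w\preceq v$, then $w\preceq u\wedge v$ and $w\preceq u'\wedge v$. By (T1), both values then lie in $[h_w(z)-e_{|w|}(z),h_w(z)]$, an interval of length $\rho_z(u,u')$.

(iii) This is (T3) together with (T1) at the root.
\end{proof}

\begin{defn}
For $z\in M$, let $X_z$ be the set $V\times\Z/3\Z$ with the symmetric function $d_z$ determined by
\begin{itemize}
\item $d_z((u,i),(v,i))=\rho_z(u,v)$ and
\item $d_z((u,i),(v,i+1))=P_z(u,v)$.
\end{itemize}
We call the three sets $V\times\{i\}$ the \emph{copies}.
\end{defn}

\begin{prop}\label{prop:encode}
Let $x,y,z\in M$.
\begin{enumerate}
\item $X_z$ is a totally bounded metric space of diameter $h_{\rt}(z)$.
\item If the function tree is $\lambda$-Lipschitz, then $D(X_x,X_y)\leq\lambda d(x,y)$.
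\item We have
\[
D(X_x,X_y)\geq\min\Bigl\{\inf_t h_t(x)-e_0(y),\ \sup_t\bigl(h_t(y)-h_t(x)\bigr)\Bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Distinct points are at positive distance. We check the triangle inequality using Lemma~\ref{lem:structure}.
\begin{itemize}
\item If all three points lie in one copy, it holds because $\rho_z$ is a metric.
\item Suppose that $\xi,\xi'$ lie in one copy and $\zeta$ in another. Then $d_z(\xi,\xi')\leq e_0(z)\leq d_z(\xi,\zeta)$, and $|d_z(\xi,\zeta)-d_z(\xi',\zeta)|\leq d_z(\xi,\xi')$ because $P_z$ is $1$-Lipschitz in each variable.
\item If the points lie in three different copies, then any two of the three distances differ by at most $e_0(z)$, and the third is at least $e_0(z)$.
\end{itemize}
Each copy is totally bounded, so $X_z$ is too. All distances are at most $h_{\rt}(z)$, and this is the distance between the roots of two different copies.

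(ii) For any two fixed points of $V\times\Z/3\Z$, their distance as a function of $z$ is $0$, some $e_k$, or some $h_t$. So the identity correspondence has distortion at most $\lambda d(x,y)$.

(iii) Let $R$ be a correspondence between $X_x$ and $X_y$ whose distortion $\eta$ satisfies $\eta<\inf_s h_s(x)-e_0(y)$. Fix $t\in T$. We must show that $\eta\geq h_t(y)-h_t(x)$.

Let $n=3m_t$ and $u=(t,0)$. Consider the closed walk in $X_x$ given by
\[
\xi_j=(\sigma^j(u),\ j\bmod3),\qquad j\in\Z/n\Z.
\]
Each step has length $d_x(\xi_j,\xi_{j+1})=h_{\sigma^{j+1}(u)}(x)=h_t(x)$. For each $j\in\Z/n\Z$, choose $\zeta_j=(v_j,i_j)$ with $(\xi_j,\zeta_j)\in R$. Then $d_y(\zeta_j,\zeta_{j+1})\leq h_t(x)+\eta$ for all $j$.

Any three consecutive $\xi_j$ lie in different copies, so their mutual distances are at least $\inf_s h_s(x)$. The mutual distances of any three consecutive $\zeta_j$ therefore exceed $e_0(y)$, so these also lie in different copies. It follows that $i_{j+1}-i_j$ is either $1$ for all $j$ or $-1$ for all $j$. Reversing the cyclic order of the $\zeta_j$ preserves the bound on the lengths of their steps, which is all that we use from here on. So we may assume that $i_{j+1}=i_j+1$ for all $j$. Writing $w_j=\sigma(v_j)\wedge v_{j+1}$, we get
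\[
h_{w_j}(y)=d_y(\zeta_j,\zeta_{j+1})\leq h_t(x)+\eta\quad\text{for all }j.
\]

Choose $l$ so that $k=|w_l|$ is as small as possible. Every $v_j$ has level at least $k$, so let $\bar v_j\preceq v_j$ be the node at level $k$. Since $|w_j|\geq k$ and $\sigma$ is an automorphism of $V$, we have $\sigma(\bar v_j)=\bar v_{j+1}$ for all $j$. Going once around the walk shows that $\sigma^n$ fixes every $\bar v_j$. In particular it fixes $\bar v_{l+1}$, which is $w_l$.

Write $w_l=(s,b)$. Its period $m_s$ divides $n=3m_t$, so $s\preceq t$ by $(\circ)$. Now (T1) gives
\[
h_t(y)\leq h_s(y)=h_{w_l}(y)\leq h_t(x)+\eta,
\]
as required.
\end{proof}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For any $\lambda\geq1$, a bounded metric space has a $\lambda$-embedding into $\GH$ if and only if it is separable and satisfies the $\lambda$-tripod condition.
\item Every compact metric space embeds isometrically into $\GH$. So does every bounded separable ultrametric space.
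\item For every bounded separable metric space $M$, there is a least $\lambda\geq 1$ for which $M$ has a $\lambda$-embedding, and this $\lambda$ is at most $2$.
\item Every number in $[1,2]$ occurs as this least value. For the closed unit ball of any infinite dimensional separable normed space, the value is $2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The space $\GH$ is separable, because finite spaces with rational distances are dense in it. So the forward direction follows from Proposition~\ref{prop:necessary}. For the converse, take the function tree from Proposition~\ref{prop:tree}, and let $\Phi(z)$ be the completion of $X_z$. By Proposition~\ref{prop:encode}(i) and (ii), $\Phi$ is a $\lambda$-Lipschitz map into $\GH$. By Proposition~\ref{prop:tree}, both terms of the minimum in Proposition~\ref{prop:encode}(iii) are at least $d(x,y)$. Hence $\Phi$ is a $\lambda$-embedding.

(ii) This follows from (i) and Lemma~\ref{lem:tripod}(ii).

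(iii) This follows from (i) and Lemma~\ref{lem:tripod}(i) and (iii).

(iv) For $\theta\in[1,2]$, let $M_\theta$ consist of a point $p$ and countably infinitely many further points, each at distance $1$ from $p$ and at distance $\theta$ from the others. In any finite cover of $M_\theta$ some set has diameter at least $\theta$. By (i) and Lemma~\ref{lem:tripod}(iv), a $\lambda$-embedding can exist only if $\lambda\geq\theta$. On the other hand, raising all non-zero distances to $\theta$ produces an ultrametric space, so (ii) gives a $\theta$-embedding of $M_\theta$.

Now suppose that the unit ball of an infinite dimensional normed space is covered by $n$ sets. Their closures cover the unit sphere of a real $n$-dimensional subspace. The Lusternik--Schnirelmann theorem \cite[Theorem 2.1.1]{Matousek} says that whenever $S^{n-1}$ is covered by $n$ closed sets, one of them contains a pair of antipodal points. So one of our sets has diameter at least $2$, and Lemma~\ref{lem:tripod}(iv) gives $\lambda\geq2$.
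\end{proof}

Each space in the image of our embedding is a union of three compact ultrametric spaces. Applying the construction to a bounded subset of $\GH$ shows that these special spaces already contain an isometric copy of every bounded subset of $\GH$.

The second function tree handles spaces of any diameter.

\begin{thm}\label{thm:unbounded}
Every separable metric space has a $7$-embedding into $\GH$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:encode} to the function tree of Proposition~\ref{prop:tree-unbounded}. Only the lower bound needs proof. Let $x,y\in M$, where by symmetry $\nu(x)\leq\nu(y)$.

If $3\nu(y)\geq4\nu(x)$, then comparing diameters gives
\[
D(X_x,X_y)\geq7\nu(y)-7\nu(x)\geq\nu(x)+\nu(y)\geq d(x,y).
\]
If $3\nu(y)<4\nu(x)$, then
\[
\inf_t h_t(x)-e_0(y)\geq5\nu(x)-2\nu(y)\geq\nu(x)+\nu(y)\geq d(x,y),
\]
and Propositions~\ref{prop:tree-unbounded}(ii) and~\ref{prop:encode}(iii) give $D(X_x,X_y)\geq d(x,y)$.
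\end{proof}

\subsection{Limits of Isometric Universality}\label{sec:limits}

The embeddings of \cite{IIT} take values in finite spaces. This feature cannot be kept in Theorem~\ref{thm:main}, even for a convergent sequence.

\begin{prop}\label{prop:not-finite}
There is a countable compact metric space $K$ with a point $p$ such that $\Phi(p)$ is infinite for every isometric embedding $\Phi:K\to\GH$.
\end{prop}

\begin{proof}
Let $\mathbf b_0,\mathbf b_1,\dots$ be the standard basis of $\ell_1$, and let $F$ be as in Proposition~\ref{prop:necessary}. Put $p=0$ and
\[
K=\{0\}\cup\{2^{-n}\mathbf b_i:n\geq1,\ 0\leq i\leq F(n,n,2^{-n-3})\}.
\]
This is a sequence converging to $0$, together with its limit. Suppose that $\Phi(p)$ is finite. Choose $n$ larger than its cardinality and larger than the diameter of every space in $\Phi(K)$. Then $K$ has a $(1,p,6\cdot2^{-n-3})$-partition with at most $F(n,n,2^{-n-3})$ pieces. Some piece $A$ contains two distinct points of the form $2^{-n}\mathbf b_i$. Taking $B=A$ and letting $z$ be one of these points, $(\star)$ gives $2\cdot2^{-n}\leq2^{-n}+6\cdot2^{-n-3}$, which is false.
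\end{proof}

For unbounded spaces there is a further obstruction, which is not visible in any bounded subset. If $\Phi$ is a $\lambda$-embedding of $\R$, then for $r>0$ Fact~\ref{fact:GH}(ii) gives
\[
2r\leq D(\Phi(r),\Phi(-r))\leq\max\{\diam\Phi(r),\diam\Phi(-r)\}\leq\diam\Phi(0)+\lambda r.
\]
Hence $\lambda\geq2$, although every bounded subset of $\R$ embeds isometrically. We do not have a characterization of the unbounded subspaces of $\GH$, and we do not know the best constant in Theorem~\ref{thm:unbounded}, which lies between $2$ and $7$.

\end{document}
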